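\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\title[Right-angled Artin groups via a length inequality]{Right-angled Artin subgroups of mapping class groups via a length inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\gam}{\Gamma}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\yt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\begin{abstract}
Take an irredundant finite collection of Dehn twists and pseudo-Anosov maps of connected subsurfaces of a surface of finite type. Koberda proved that their large powers generate the right-angled Artin group predicted by their supports. We give a short proof of this theorem in full generality. The proof rests on one inequality between lengths and intersection numbers, and it needs neither angle estimates nor curve graphs.
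\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Overview}
A theorem of Koberda \cite{Kob}, which answered a conjecture of Farb, says that high powers of Dehn twists and partial pseudo-Anosov maps satisfy no relations beyond the evident commutations. This note gives a short proof of that theorem. We follow one simple closed curve as a word acts on it, and at each stage we compare the length of the curve with a single intersection number.

\subsection{Subgroups generated by large powers}
Let $\Sigma$ be a connected orientable surface of finite genus with finitely many punctures and $\chi(\Sigma)<0$, and let $\Mod(\Sigma)$ be its mapping class group. A {\bf twist} is a nonzero power of the Dehn twist about an essential simple closed curve. A mapping class is {\bf pseudo-Anosov on} a connected essential subsurface $Y$ if it has a representative which is the identity outside $Y$, and which induces a pseudo-Anosov class of $Y$ when the boundary components are regarded as punctures. We allow $Y=\Sigma$, and we allow any amount of twisting about $\partial Y$. The curve, or the subsurface $Y$, is the {\bf support} of the mapping class.

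Let $F=\{f_1,\ldots,f_k\}$ be a collection of mapping classes of these two kinds. Its {\bf coincidence graph} $\gam$ has vertices $v_1,\ldots,v_k$, and two distinct vertices are adjacent when the corresponding supports can be realized disjointly. The {\bf right-angled Artin group} on $\gam$ is
\[A(\gam)=\langle v_1,\ldots,v_k\mid [v_i,v_j]=1 \textrm{ if $v_i$ and $v_j$ are adjacent}\rangle.\]
We call $F$ {\bf irredundant} if its twists are about distinct curves, and no two of its pseudo-Anosov members with a common support $Y$ have nonzero powers which differ by a (possibly trivial) product of Dehn twists about $\partial Y$.

\begin{thm}[Koberda]\label{t:main}
Let $F=\{f_1,\ldots,f_k\}$ be irredundant, with coincidence graph $\gam$. There is an $N$ such that for all integers $n_1,\ldots,n_k$ with $|n_i|\geq N$, the homomorphism
\[A(\gam)\to\Mod(\Sigma),\qquad v_i\mapsto f_i^{n_i},\]
is injective.
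\end{thm}

Taking the exponents equal gives \cite[Theorem 1.1]{Kob}. Our definition of irredundancy combines the hypothesis of that theorem with the convention about boundary twists that accompanies it. The condition cannot be weakened. Two twists about one curve generate a cyclic group, and two pseudo-Anosov members violating the second requirement have commuting powers although their vertices are not adjacent.

\subsection{Remarks on earlier proofs}
Koberda's argument is a ping--pong on geodesic laminations which tracks angles of intersection. It requires estimates showing that a small angle is created by a high power, survives the action of commuting classes, and forces definite angles with other laminations. Seo \cite{Seo} treats Dehn twists by means of dual trees, and obtains an explicit exponent.

The other proofs known to us use subsurface projections. Clay, Leininger and Mangahas \cite{CLM} treat non-annular, non-nested supports. Runnels \cite{Run} treats the general case. His proof uses the hyperbolicity of curve graphs, the translation lengths and quasi-axes of pseudo-Anosov maps, the bounded geodesic image theorem \cite{MM1,MM2}, and an extension of Behrstock's inequality \cite{Beh} to projections onto axes. Oh and Park \cite{OP} carry this approach over to hierarchically hyperbolic groups, and they supply an estimate which is not explicitly justified in \cite{Run}. These methods also give effective exponents or undistortion, which we do not pursue.

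\subsection{The method}
The obstacle to a direct ping--pong is what \cite{Kob} calls competing convergence. When commuting classes act with very different exponents, the effect of one can swamp the effects of the others. In \cite{Kob,Seo,Run} one letter of each commuting product is singled out, and an angle, a crossing pattern or a projection is used to detect that letter however much it is swamped.

We never need to detect a particular letter. A word can be cut into commuting products so that \emph{every} letter of a product crosses the product which acts next. Whichever letter creates most of the length of a curve, the next product then sees a definite fraction of that length. Proposition \ref{p:key} expresses this as one inequality, and Theorem \ref{t:main} follows by cancelling a term from its two sides. From outside we use only the classical theory of measured laminations and pseudo-Anosov maps, together with Ivanov's inequality for multitwists. These are stated in Subsection \ref{ss:background}.

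\section{Acknowledgements}
Several ingredients are borrowed. Lemma \ref{l:normal} is the left greedy normal form of \cite{Kob}, a version of the normal form of Cartier and Foata \cite{CF}. Ping--pong with measured laminations goes back to Ivanov \cite{I} and McCarthy \cite{McC}. The closest precedent for our use of intersection numbers is the work of Hamidi-Tehrani \cite{HT} on free groups generated by two positive multitwists, or by pairwise intersecting twists. Lemma \ref{l:local} is a subsurface version of the familiar fact that length is comparable to intersection number with a filling pair. What we add is Proposition \ref{p:key} and the way it is combined with the normal form.

\section{Limiting laminations}

\subsection{Background}\label{ss:background}
General references for this subsection are \cite{CB,FLP,PH,Th}. Fix a complete hyperbolic metric of finite area on $\Sigma$. A {\bf curve} is a simple closed geodesic. We write $\ell(x)$ for the length of a curve $x$, and $fx$ for the curve representing its image under a mapping class $f$. All curves lie in one compact subset of $\Sigma$.

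A {\bf lamination} is a compactly supported measured geodesic lamination, and we use the same symbol for the union of its leaves. Geodesics or laminations {\bf cross} if they have a transverse intersection. The intersection number $i(\cdot,\cdot)$ of laminations is continuous, homogeneous in each variable and $\Mod(\Sigma)$--invariant, and it is positive exactly on crossing pairs. Weighted curves are dense among laminations.

We realize supports geodesically. Thus a support is either a curve or an open component $Y$ of the complement of a union of disjoint curves, and $\partial Y$ is the frontier of $Y$. Adjacency in $\gam$ means that these sets are disjoint. A class $a$ which is pseudo-Anosov on $Y$ has a dilatation $\lambda_a>1$ and two {\bf limiting laminations} $\mL_a^{\pm}\subset Y$ with the following properties.
\begin{enumerate}
\item[(P1)] We have $a\mL_a^{\pm}=\lambda_a^{\pm1}\mL_a^{\pm}$, and $\mL_a^+$ crosses $\mL_a^-$.
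\item[(P2)] Let $\mL$ be $\mL_a^+$ or $\mL_a^-$. Every half-leaf of $\mL$ is dense in $\mL$. Each component of $Y\setminus\mL$ is an ideal polygon, a once-punctured ideal polygon, or a crown (an annulus between a curve of $\partial Y$ and a cyclic chain of asymptotic leaves).
\item[(P3)] If $b$ is also pseudo-Anosov on $Y$, and a limiting lamination of $b$ has the same leaves as one of $a$, then some nonzero powers of $a$ and $b$ differ by a product of Dehn twists about $\partial Y$.
\end{enumerate}
Property (P3) combines unique ergodicity \cite{FLP} with the fact that the stabilizer of a pseudo-Anosov lamination is virtually cyclic \cite{I,MP}. It serves only to interpret irredundancy.

For a twist $a$ about $c$, put $\mL_a^{\pm}=c$ and $\lambda_a=1$. For both kinds of classes, every curve $x$ satisfies
\begin{equation}\label{e:scale}
i(a^sx,\mL_a^{\pm})=\lambda_a^{\mp s}\,i(x,\mL_a^{\pm}).
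\end{equation}
Classes with disjoint supports commute and fix each other's limiting laminations.

Finally, let $t=T_{c_1}^{q_1}\cdots T_{c_m}^{q_m}$ be a product of powers of Dehn twists about distinct disjoint curves, with exponents of any signs. Ivanov's inequality \cite[Lemma 4.2]{I} states that for all curves $y$ and $\mN$,
\begin{equation}\label{e:ivanov}
\sum_j(|q_j|-2)\,i(y,c_j)\,i(c_j,\mN)\leq i(ty,\mN)+i(y,\mN).
\end{equation}
By homogeneity and continuity it holds for every lamination $\mN$.

\subsection{Crossings}
The next two lemmas are standard consequences of (P2) and (P3).

\begin{lemma}\label{l:fill}
Let $a$ be pseudo-Anosov on $Y$, and let $\mL$ be one of its limiting laminations. Suppose that a complete geodesic $\beta$ meets $Y$ and does not cross $\mL$. Then the closure of $\beta$ contains $\mL$, and $\beta$ crosses every lamination which crosses $\mL$. In particular, $\beta$ is not closed.
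\end{lemma}
\begin{proof}
Half-leaves are dense and crossing is an open condition, so it suffices to show that a ray of $\beta$ is asymptotic to a half-leaf of $\mL$. If $\beta$ is not itself a leaf, then it meets a component $R$ of $Y\setminus\mL$. Choose lifts $\yt\beta$ and $\yt R$ to $\bH^2$ which meet. Consider an endpoint of $\yt\beta$ which is not an endpoint of a leaf bounding $\yt R$. Either $R$ is punctured and this endpoint is the parabolic point of $\yt R$, or $R$ is a crown and this endpoint lies in the closed arc cut off from $\yt R$ by the adjacent lift of $\partial Y$. The two endpoints of $\yt\beta$ cannot both be of this kind, since they are distinct and $\yt\beta$ meets $\yt R$.
\end{proof}

\begin{lemma}\label{l:cross}
Let $F$ be irredundant, and let $v_i$ and $v_j$ be distinct and non-adjacent. Then each limiting lamination $\mL_i$ of $f_i$ crosses each limiting lamination $\mL_j$ of $f_j$.
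\end{lemma}
\begin{proof}
The supports meet, so the claim is clear for two twists, and it follows from Lemma \ref{l:fill} if exactly one class is a twist. Suppose that the classes are pseudo-Anosov on $Y_i$ and $Y_j$, and that $\mL_i$ and $\mL_j$ do not cross. By Lemma \ref{l:fill} and (P2), either $\mL_j$ misses $Y_i$ or it has the same leaves as $\mL_i$. In both cases $\partial Y_i$ does not cross $\mL_j$, so $\partial Y_i$ misses $Y_j$ by Lemma \ref{l:fill}. As $Y_j$ is connected and meets $Y_i$, we get $Y_j\subset Y_i$, and by symmetry $Y_i=Y_j$. Hence the two laminations have the same leaves, and (P3) contradicts irredundancy.
\end{proof}

\section{A length inequality}
In this section, $A\lesssim B$ means $A\leq CB$ for a constant $C>0$. The constant may depend on the given mapping classes, laminations and compact sets, but not on the curves $x,y$ or on the exponents.

\subsection{A single pseudo-Anosov class}
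For a lamination $\mL$ and a unit tangent vector $\xi$, let $m_r(\xi,\mL)$ be the transverse $\mL$--measure of the open geodesic segment of length $2r$ centered at $\xi$. For fixed $r$ and $\mL$ this is a bounded function of $\xi$. If a curve $x$ is parametrized by arc length, Fubini's theorem gives
\begin{equation}\label{e:average}
\int_0^{\ell(x)}m_r(\dot x(s),\mL)\,ds=2r\,i(x,\mL).
\end{equation}
Taking $r$ small, we see that for any compact neighborhood $K$ of $\mL$,
\begin{equation}\label{e:length}
i(x,\mL)\lesssim\ell(x\cap K)\leq\ell(x).
\end{equation}
The following lemma comes from a converse to this bound.

\begin{lemma}\label{l:local}
Let $a$ be pseudo-Anosov on $Y$, and let $\mN$ be a lamination which crosses $\mL_a^+$. Then for all curves $x$,
\[\max\bigl\{\ell(ax)-\ell(x),\ i(x,\mL_a^-)\bigr\}\lesssim i(x,\mL_a^+)+i(x,\mN).\]
\end{lemma}
\begin{proof}
Represent $a$ by a diffeomorphism $\psi$ which is the identity near $\Sigma\setminus Y$. Since all curves lie in one compact set, there is a compact neighborhood $K\subset Y$ of $\mL_a^-$ such that $\psi$ is the identity on $x\setminus K$ for every curve $x$. The derivative of $\psi$ is bounded on $K$, so $\ell(ax)-\ell(x)\lesssim\ell(x\cap K)$. Also $i(x,\mL_a^-)\lesssim\ell(x\cap K)$ by \eqref{e:length}. It remains to bound $\ell(x\cap K)$.

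Let $\xi$ be a unit vector based in $K$. By Lemma \ref{l:fill}, the geodesic tangent to $\xi$ crosses a leaf of $\mL_a^+$ or of $\mN$. Nearby geodesics cross all nearby leaves, and those leaves have positive measure. So for some $r$, the function $m_r(\cdot,\mL_a^+)+m_r(\cdot,\mN)$ has a positive lower bound near $\xi$. This function increases with $r$, so by compactness there are $r,\delta>0$ for which it is at least $\delta$ at every unit vector based in $K$. Now \eqref{e:average} gives
\[\delta\,\ell(x\cap K)\leq 2r\bigl(i(x,\mL_a^+)+i(x,\mN)\bigr).\qedhere\]
\end{proof}

\subsection{Products of commuting classes}
Let $a_1,\ldots,a_m$ be twists or pseudo-Anosov classes with pairwise disjoint supports. For a product $u=a_1^{e_1}\cdots a_m^{e_m}$ with positive exponents, define the lamination
\[\mL_u^-=\mL_{a_1}^-+\cdots+\mL_{a_m}^-.\]
It does not depend on the exponents.

\begin{prop}\label{p:key}
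Let $a_1,\ldots,a_m$ be as above, and let $\mN$ be a lamination which crosses every $\mL_{a_j}^+$. There is a constant $C$ such that for all curves $x$, all $n\geq1$, and all $u=a_1^{e_1}\cdots a_m^{e_m}$ with every $e_j\geq n$,
\[\ell(ux)+n\,i(x,\mL_u^-)\leq C\,\ell(x)+C\,i(ux,\mN).\]
\end{prop}
\begin{proof}
Abbreviate $\mL_j^{\pm}=\mL_{a_j}^{\pm}$ and $\lambda_j=\lambda_{a_j}$, and put
\[W_j=(1+\lambda_j+\cdots+\lambda_j^{e_j-1})\,i(x,\mL_j^-),\qquad R=\ell(x)+i(ux,\mN).\]
Since $W_j\geq n\,i(x,\mL_j^-)$, it suffices to prove that
\begin{equation}\label{e:upper}
\ell(ux)\lesssim\ell(x)+\sum_jW_j,
\end{equation}
and that $W_j\lesssim R$ for each $j$.

\smallskip
\emph{Proof of \eqref{e:upper}.} Every curve $y$ satisfies
\[\ell(a_jy)-\ell(y)\lesssim i(y,\mL_j^+)+i(y,\mL_j^-).\]
For a pseudo-Anosov class this is Lemma \ref{l:local}, applied to the lamination $\mL_j^-$. For a twist it holds because twisting inserts a fixed number of copies of the twisting curve at each crossing. Apply the letters of $u$ to $x$ one at a time. The other letters fix $\mL_j^{\pm}$, so by \eqref{e:scale} the $e_j$ copies of $a_j$ add to the length at most a constant times
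\[\sum_{s=0}^{e_j-1}\lambda_j^{-s}\,i(x,\mL_j^+)+\sum_{s=0}^{e_j-1}\lambda_j^{s}\,i(x,\mL_j^-).\]
The second sum is $W_j$. The first is also $W_j$ if $a_j$ is a twist, and otherwise it is $\lesssim\ell(x)$ by \eqref{e:length}, as $\lambda_j>1$. This proves \eqref{e:upper}.

\smallskip
\emph{The bound on $W_j$ when $a_j$ is pseudo-Anosov.} By \eqref{e:scale} and Lemma \ref{l:local},
\[W_j\lesssim\lambda_j^{e_j}\,i(x,\mL_j^-)=i(ux,\mL_j^-)\lesssim i(ux,\mL_j^+)+i(ux,\mN).\]
Since $i(ux,\mL_j^+)\leq i(x,\mL_j^+)\lesssim\ell(x)$, we get $W_j\lesssim R$.

\smallskip
\emph{The bound on $W_j$ when $a_j$ is a twist about $c_j$.} Write $u=tp$, where $t$ collects the twists and $p$ collects the pseudo-Anosov factors, and let $y=px$. Applying \eqref{e:upper} to $p$ and using the previous case, we find that $\ell(y)\lesssim R$. Now apply \eqref{e:ivanov} to $t$, moving the terms with coefficient $-2$ to the right. These terms and $i(y,\mN)$ are $\lesssim\ell(y)$ by \eqref{e:length}. Since $i(c_j,\mN)>0$ and $i(x,c_j)=i(y,c_j)$, we obtain
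\[W_j=e_j\,i(y,c_j)\lesssim i(ty,\mN)+\ell(y)\lesssim R.\qedhere\]
\end{proof}

\section{Ping--pong on a single curve}

\subsection{The normal form}
A {\bf central word} in $A(\gam)$ is a product of nonzero powers of distinct, pairwise adjacent vertices.

\begin{lemma}\label{l:normal}
Every nontrivial $w\in A(\gam)$ is a product $w_1\cdots w_r$ of nonempty central words such that, for $j\geq2$, each vertex of $w_j$ is distinct from and non-adjacent to some vertex of $w_{j-1}$.
\end{lemma}
\begin{proof}
Allowing empty words for the moment, write $w$ as a product of central words so as to minimize $\sum_j j\,|w_j|$, where $|w_j|$ counts the vertices of $w_j$. If a vertex of $w_j$ were equal or adjacent to every vertex of $w_{j-1}$, then moving its power into $w_{j-1}$ would keep both words central and lower the sum. So the required condition holds. In particular any empty words come last, and we discard them.
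\end{proof}

\subsection{The proof of Theorem \ref{t:main}}
\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a curve $\gamma$ which crosses all the limiting laminations of members of $F$. Any curve projectively close to a filling minimal lamination, with leaves different from theirs, has this property.

Consider the products $u=a_1^{e_1}\cdots a_m^{e_m}$ with $m\geq 1$ and $e_j>0$, where the letters $a_j\in F\cup F^{-1}$ have pairwise disjoint supports. The laminations $\mL_u^-$ form a finite set $L$. Choose one constant $C$ which works in Proposition \ref{p:key} for every such set of letters and every $\mN\in L\cup\{\gamma\}$ satisfying its hypothesis. Enlarge $C$ so that $\ell(\gamma)\leq C\,i(\gamma,\mL)$ for all $\mL\in L$. We claim that any integer $N\geq C^2$ works.

Suppose that all exponents of $u$ are at least $N$, and that $\mN\in L\cup\{\gamma\}$ crosses $\mL_a^+$ for every letter $a$ of $u$. Then for every curve $x$,
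\begin{equation}\label{e:pingpong}
\ell(x)\leq C\,i(x,\mL_u^-)\quad\Longrightarrow\quad\ell(ux)\leq C\,i(ux,\mN).
\end{equation}
Indeed, the hypothesis gives $C\,\ell(x)\leq N\,i(x,\mL_u^-)$, so these two terms can be dropped from the inequality of Proposition \ref{p:key}.

Now let $|n_i|\geq N$ for all $i$, and let $w=w_1\cdots w_r$ be a nontrivial element of $A(\gam)$, written as in Lemma \ref{l:normal}. The image $u_j$ of $w_j$ under $v_i\mapsto f_i^{n_i}$ is a product of the above form, with all exponents at least $N$. Put $\mN_j=\mL_{u_j}^-$ for $1\leq j\leq r$, and put $\mN_0=\gamma$. By Lemmas \ref{l:normal} and \ref{l:cross} and the choice of $\gamma$, the lamination $\mN_{j-1}$ crosses $\mL_a^+$ for every letter $a$ of $u_j$.

We have $\ell(\gamma)\leq C\,i(\gamma,\mN_r)$ by the choice of $C$. Applying \eqref{e:pingpong} to $u_r,u_{r-1},\ldots,u_1$ in turn, we arrive at
\[0<\ell(u_1\cdots u_r\gamma)\leq C\,i(u_1\cdots u_r\gamma,\gamma).\]
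Since $i(\gamma,\gamma)=0$, the image $u_1\cdots u_r$ of $w$ does not fix $\gamma$, and so it is nontrivial.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Beh}Jason Behrstock. Asymptotic geometry of the mapping class group and Teichm\"uller space. {\it Geom. Topol.} 10, 1523--1578, 2006.
\bibitem{CF}Pierre Cartier and Dominique Foata. {\it Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Mathematics 85, Springer, 1969.
\bibitem{CB}Andrew Casson and Steven Bleiler. {\it Automorphisms of surfaces after Nielsen and Thurston}. London Math. Soc. Student Texts 9, Cambridge University Press, 1988.
\bibitem{CLM}Matt Clay, Christopher Leininger and Johanna Mangahas. The geometry of right-angled Artin subgroups of mapping class groups. {\it Groups Geom. Dyn.} 6, no. 2, 249--278, 2012.
\bibitem{FLP}A. Fathi, F. Laudenbach and V. Po\'enaru. {\it Travaux de Thurston sur les surfaces}. Ast\'erisque 66--67, 1979.
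\bibitem{HT}Hessam Hamidi-Tehrani. Groups generated by positive multi-twists and the fake lantern problem. {\it Algebr. Geom. Topol.} 2, 1155--1178, 2002.
\bibitem{I}Nikolai Ivanov. {\it Subgroups of Teichm\"uller modular groups}. Translations of Mathematical Monographs 115, Amer. Math. Soc., 1992.
\bibitem{Kob}Thomas Koberda. Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups. {\it Geom. Funct. Anal.} 22, no. 6, 1541--1590, 2012.
\bibitem{MM1}Howard Masur and Yair Minsky. Geometry of the complex of curves I: Hyperbolicity. {\it Invent. Math.} 138, 103--149, 1999.
\bibitem{MM2}Howard Masur and Yair Minsky. Geometry of the complex of curves II: Hierarchical structure. {\it Geom. Funct. Anal.} 10, 902--974, 2000.
\bibitem{McC}John McCarthy. A ``Tits-alternative'' for subgroups of surface mapping class groups. {\it Trans. Amer. Math. Soc.} 291, 583--612, 1985.
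\bibitem{MP}John McCarthy and Athanase Papadopoulos. Dynamics on Thurston's sphere of projective measured foliations. {\it Comment. Math. Helv.} 64, no. 1, 133--166, 1989.
\bibitem{OP}Sangrok Oh and Jihoon Park. Embeddability of right-angled Artin groups into hierarchically hyperbolic groups. arXiv:2509.02454.
\bibitem{PH}R.C. Penner and J.L. Harer. {\it Combinatorics of train tracks}. Annals of Mathematics Studies 125, Princeton University Press, 1992.
\bibitem{Run}Ian Runnels. Effective generation of right-angled Artin groups in mapping class groups. {\it Geom. Dedicata}, 2021. arXiv:2004.13585.
\bibitem{Seo}Donggyun Seo. Powers of Dehn twists generating right-angled Artin groups. {\it Algebr. Geom. Topol.} 21, no. 3, 1511--1533, 2021.
\bibitem{Th}William Thurston. On the geometry and dynamics of diffeomorphisms of surfaces. {\it Bull. Amer. Math. Soc.} 19, 417--431, 1988.
\end{thebibliography}
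\end{document}
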